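\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\renewcommand{\phi}{\varphi}

\title{Stabiliser codes over fields of even order\\ and their geometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ball, Moreno and Simoens that identifies stabiliser codes over \(\FF_{2^h}\), up to equivalence, with quantum sets of symplectic polar spaces, up to projective equivalence. The proof rests on one identity for the syndrome map. It makes no reduction to qubits, and it contains the binary theorem as a special case. We also correct the original statement in three places, and show without a computer that the \([\![4,0,3]\!]_4\) stabiliser code is unique.
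\end{abstract}

\section{Introduction}

A stabiliser code is described by a self-orthogonal additive code, see \cite{CRSS} for qubits and \cite{AK,KKKS} for other finite fields. Glynn, Gulliver, Maks and Gupta \cite{GGMG} turned the binary description into a geometrical one. A code becomes a set of lines, and self-orthogonality says that the number of lines missing any given subspace of codimension two is even. See also \cite{BFGMP,BCH}, and \cite{BGSV} for recent work over prime fields. Ball, Moreno and Simoens \cite[Theorem~48]{BMS} extended this to \(\FF_{2^h}\), with symplectic polar spaces of rank \(h\) in place of lines. Their theorem answers the even case of \cite[Research Problem~4]{BCH}.

The proof in \cite{BMS}, which is the only one we know of, has several stages. The code is expanded into a binary code by means of a trace-orthogonal basis. The theorem of \cite{GGMG} then provides \(hn\) lines, which are grouped into \(n\) sets, each defining a polarity. Finally, equivalence is followed through these stages, and Witt's theorem is used to remove the lines from the parity condition.

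Our proof never introduces the lines. The Pauli errors on one position already form a symplectic space, and we take the polar spaces to be the images of these spaces under the syndrome map. Subspaces of the ambient space correspond to subcodes. Intersecting a subspace with the \(i\)-th polar space and applying the polarity amounts to projecting the subcode onto its \(i\)-th coordinate. For subcodes of dimension two this gives the parity condition, and for subcodes of dimension one it gives the minimum distance. Reading hyperplanes as codewords, and codimension two subspaces as pairs of codewords, is an idea from the binary theory \cite{GGMG,BFGMP,BCH}. Our contribution is to apply it directly to the polar spaces. From symplectic geometry we need only the elementary properties of perpendicular spaces and the existence of symplectic bases.

Section~\ref{sec:prelim} passes from operators to additive codes. This material is standard, and we include the proofs. Section~\ref{sec:geometry} proves the theorem and then explains three corrections that its original wording needs. Section~\ref{sec:application} treats the \([\![4,0,3]\!]_4\) code. In \cite{BMS}, the theorem is also the starting point of a computer search excluding \([\![7,1,4]\!]_4\) and \([\![8,0,5]\!]_4\) codes. We do not reprove that application.

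\section{Preliminaries}\label{sec:prelim}

Throughout, \(q=2^h\) and \(\tr\) is the trace from \(\FF_q\) to \(\FF_2\). We regard \(V=\FF_q^2\) as a vector space of dimension \(2h\) over \(\FF_2\). The spaces \(V\) and \(V^n\) carry the nondegenerate alternating forms
\[\langle(a,b),(a',b')\rangle=\tr(ab'+a'b)\qquad\text{and}\qquad\langle u,v\rangle=\sum_{i=1}^n\langle u_i,v_i\rangle.\]
A subspace \(C\) is \emph{totally isotropic} if \(C\subseteq C^\perp\). The \emph{weight} of \(v\in V^n\) is the number of nonzero coordinates \(v_i\).

\subsection{The Pauli group}

Let \(\CC^q\) have orthonormal basis \(\{\ket{x}\mid x\in\FF_q\}\), and put
\[X(a)\ket{x}=\ket{x+a},\qquad Z(b)\ket{x}=(-1)^{\tr(bx)}\ket{x}.\]
The \emph{Pauli group} \(\P_n\) consists of the unitary operators
\[E=\varepsilon X(a_1)Z(b_1)\otimes\cdots\otimes X(a_n)Z(b_n),\qquad\varepsilon^4=1.\]
Setting \(\tau(E)=((a_1,b_1),\dots,(a_n,b_n))\) defines a homomorphism from \(\P_n\) onto \(V^n\), whose kernel consists of the scalars. The weight of \(E\) is that of \(\tau(E)\). From \(Z(b)X(a)=(-1)^{\tr(ab)}X(a)Z(b)\) we get
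\begin{equation}\label{eq:commute}
E^2=\pm I\qquad\text{and}\qquad EF=(-1)^{\langle\tau(E),\tau(F)\rangle}FE.
\end{equation}

\subsection{Stabiliser codes as additive codes}

A \emph{stabiliser} is an abelian subgroup \(\S\) of \(\P_n\) with \(-I\notin\S\). The space of vectors fixed by \(\S\) is a \emph{stabiliser code}, and \(C=\tau(\S)\) is its \emph{additive code}. By \eqref{eq:commute}, \(C\) is totally isotropic. As usual \cite[Theorem~13]{KKKS}, the code has parameters \([\![n,k,d]\!]_q\) if \(\dim C=h(n-k)\) and \(d\) is the least weight in \(C^\perp\setminus C\), or in \(C^\perp\setminus\{0\}\) when \(k=0\). We do not require \(k\) to be an integer.

\begin{lemma}\label{lemma:lift}
Let \(C\leqslant V^n\) be totally isotropic. There is a homomorphism \(s:C\to\P_n\) with \(\tau\circ s=\mathrm{id}\), unique up to multiplication by a character \(C\to\{\pm1\}\). The groups \(s(C)\) are exactly the stabilisers with additive code \(C\).
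\end{lemma}
\begin{proof}
By \eqref{eq:commute}, the vectors of a basis of \(C\) have preimages of order two, and these commute. This defines \(s\). The quotient of two such maps is a homomorphism from \(C\) to the scalars, so its values are \(\pm1\). Each \(s(C)\) is a stabiliser. Conversely, a stabiliser contains no scalar except \(I\), so \(\tau\) maps it isomorphically onto its additive code.
\end{proof}

\begin{remark}
We shall not need the passage to qubits of \cite[Lemma~76]{KKKS} and \cite[Theorem~21]{BMS}, but it is quickly obtained. Write \(x\) and \(a\) in any basis of \(\FF_q\) over \(\FF_2\), and \(b\) in the dual basis, so that \(\tr(bx)=\sum_jb_jx_j\). Identifying \(\ket{x}\) with \(\ket{x_1}\otimes\cdots\otimes\ket{x_h}\) turns \(X(a)Z(b)\) into \(\bigotimes_jX(a_j)Z(b_j)\). So \(\P_n\) becomes the Pauli group on \(hn\) qubits, and the two groups have the same stabiliser codes. A nonidentity factor splits into between \(1\) and \(h\) nonidentity qubit factors. Hence an \([\![n,k,d]\!]_q\) code becomes an \([\![hn,hk,d']\!]_2\) code with \(d\leq d'\leq hd\).
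\end{remark}

\subsection{Equivalent stabiliser codes}

\begin{definition}
\emph{Equivalence} of stabiliser codes is generated by the following operations on the stabiliser \(\S\):
\begin{enumerate}[(i)]
\item permuting the \(n\) tensor factors;
\item multiplying by a character \(\S\to\{\pm1\}\);
\item conjugating by \(U_1\otimes\cdots\otimes U_n\), where each \(U_i\) is unitary and normalises \(\P_1\).
\end{enumerate}
\end{definition}

Let \(G=\Sp(V)^n\rtimes\mathrm{Sym}(n)\) act on \(V^n\), where \(\Sp(V)\) is the group of \(\FF_2\)-linear isometries of \(V\). The next lemma is well known, compare \cite{HDD} and \cite[Corollary~31]{BMS}. The construction of \(U\) below is the usual proof of the finite Stone--von Neumann theorem.

\begin{lemma}\label{lemma:equiv}
Two stabiliser codes are equivalent if and only if their additive codes lie in the same \(G\)-orbit.
\end{lemma}
\begin{proof}
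Operation (i) permutes the coordinates. By Lemma~\ref{lemma:lift}, operation (ii) relates precisely the stabilisers with the same additive code. A unitary operator normalising \(\P_1\) fixes the scalars, so it induces an automorphism of \(V\), which lies in \(\Sp(V)\) by \eqref{eq:commute}. It remains to obtain every \(\sigma\in\Sp(V)\) in this way.

Lemma~\ref{lemma:lift} gives homomorphisms \(X',Z':(\FF_q,+)\to\P_1\) with \(\tau(X'(a))=\sigma(a,0)\) and \(\tau(Z'(b))=\sigma(0,b)\). The commuting operators \(Z'(b)\) have a common unit eigenvector \(\psi\). After multiplying \(Z'\) by a character, we may assume that they fix \(\psi\). By \eqref{eq:commute},
\[Z'(b)X'(x)\psi=(-1)^{\tr(bx)}X'(x)\psi.\]
The \(q\) unit vectors \(X'(x)\psi\) thus belong to different characters of \(\FF_q\), so they are orthogonal. Hence \(U\ket{x}=X'(x)\psi\) defines a unitary operator. It satisfies \(UX(a)=X'(a)U\) and \(UZ(b)=Z'(b)U\), so it normalises \(\P_1\) and induces \(\sigma\).
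\end{proof}

\section{The geometry of stabiliser codes}\label{sec:geometry}

\subsection{Quantum sets of symplectic polar spaces}

We identify subspaces of \(\PG(r-1,2)\) with vector subspaces of \(\FF_2^r\), and points with nonzero vectors. A \emph{symplectic polar space of rank \(h\)} in \(\PG(r-1,2)\) is a subspace of vector dimension \(2h\), together with the polarity \(\perp\) of a nondegenerate alternating form on it. The polarity determines the form, since the form takes only the values \(0\) and \(1\).

We consider unordered families \(\X=\{\pi_1,\dots,\pi_n\}\) of such spaces, with repetitions allowed. Two families are \emph{projectively equivalent} if an element of \(\GL(r,2)\) carries one to the other, polarities included. For a subspace \(\Sigma\leqslant\FF_2^r\), write
\[\Sigma^{(i)}=(\Sigma\cap\pi_i)^\perp\leqslant\pi_i,\]
using the polarity of \(\pi_i\).

\begin{definition}\label{def:quantumset}
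The family \(\X\) is a \emph{quantum set} if it spans \(\PG(r-1,2)\) and, for every subspace \(\Sigma\) of codimension two, the number of \(i\) for which \(\Sigma^{(i)}\) is not totally isotropic is even.

A \emph{dependency} is a nonzero tuple \((p_1,\dots,p_n)\) with \(p_i\in\pi_i\) and \(\sum_ip_i=0\). Its \emph{weight} is the number of nonzero \(p_i\). It is \emph{polar} if some hyperplane \(H\) satisfies \(H^{(i)}=\{0,p_i\}\) for all \(i\). The \emph{minimum distance} of \(\X\) is the least weight of a dependency if \(r=hn\), and the least weight of a nonpolar dependency otherwise.
\end{definition}

\subsection{Stabiliser codes as quantum sets}

Let \(\phi:V^n\to\FF_2^r\) be a surjective linear map, and write \(\phi(v)=\sum_i\phi_i(v_i)\). We call \(\phi\) a \emph{syndrome map} of the \(r\)-dimensional subspace \(C=(\ker\phi)^\perp\). Every \(r\)-dimensional subspace has one: take the inner products of \(v\) with a basis of \(C\). If all the \(\phi_i\) are injective, we call \(\phi\) \emph{admissible}. In that case \(\phi_i\) transports the form of \(V\) to \(\pi_i=\phi_i(V)\), and we obtain a spanning family \(\X(\phi)=\{\pi_1,\dots,\pi_n\}\) of symplectic polar spaces of rank \(h\).

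\begin{theorem}[{\cite[Theorem~48]{BMS}}]\label{thm:main}
Let \(d\geq2\) and \(r=h(n-k)\). Sending a code with syndrome map \(\phi\) to \(\X(\phi)\) gives a bijection between:
\begin{enumerate}[(i)]
\item equivalence classes of \([\![n,k,d]\!]_{2^h}\) stabiliser codes whose stabiliser has no element of weight one;
\item projective equivalence classes of quantum sets of \(n\) symplectic polar spaces of rank \(h\) in \(\PG(r-1,2)\) with minimum distance \(d\).
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Equivalence.} A syndrome map of \(C\) is admissible exactly when its kernel \(C^\perp\) has no vector of weight one. Two surjections onto \(\FF_2^r\) have the same kernel exactly when they differ by an element of \(\GL(r,2)\). On the other hand, every spanning family is of the form \(\X(\phi)\), since each of its members is isometric to \(V\). The family determines \(\phi\) up to the order of the members and the choice of these isometries, that is, up to composition with some \(g\in G\). This composition replaces \(C\) by \(g^{-1}C\). So the orbits of \(\GL(r,2)\times G\) on admissible maps correspond both to the projective equivalence classes of spanning families, and to the \(G\)-orbits of \(r\)-dimensional subspaces \(C\) with no vector of weight one in \(C^\perp\).

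\emph{Subspaces.} Fix an admissible \(\phi\). Since \(\ker\phi=C^\perp\), the equation \(\phi^{-1}(\Sigma)=D^\perp\) matches the subspaces \(\Sigma\leqslant\FF_2^r\) of codimension \(j\) with the subspaces \(D\leqslant C\) of dimension \(j\). Let \(D_i\leqslant V\) be the projection of \(D\) onto coordinate \(i\). A vector with \(x\) in position \(i\) and zeros elsewhere lies in \(D^\perp\) if and only if \(x\in D_i^\perp\). Thus \(\Sigma\cap\pi_i=\phi_i(D_i^\perp)\), and therefore
\begin{equation}\label{eq:key}
\Sigma^{(i)}=\phi_i(D_i).
\end{equation}

\emph{Parity.} Let \(D\) have basis \(c,c'\). By \eqref{eq:key}, \(\Sigma^{(i)}\) fails to be totally isotropic exactly when \(\langle c_i,c'_i\rangle=1\). The number of such \(i\), taken modulo two, is \(\langle c,c'\rangle\). So \(\X(\phi)\) is a quantum set if and only if \(C\) is totally isotropic.

\emph{Distance.} The dependencies are the tuples \((\phi_1(v_1),\dots,\phi_n(v_n))\) with \(v\in C^\perp\setminus\{0\}\), and such a tuple has the same weight as \(v\). By \eqref{eq:key} with \(\dim D=1\), it is polar if and only if \(v\in C\). So the two minimum distances agree.

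By Lemmas~\ref{lemma:lift} and~\ref{lemma:equiv}, the \(G\)-orbits of totally isotropic subspaces are the equivalence classes of stabiliser codes. Finally, as \(d\geq2\), any vector of weight one in \(C^\perp\) lies in \(C\). Admissibility is therefore the condition in (i).
\end{proof}

If \(h=1\), each \(\pi_i\) is a line, and \(\Sigma^{(i)}\) fails to be totally isotropic exactly when \(\Sigma\) misses \(\pi_i\). We have thus also proved the theorem of \cite{GGMG}.

\subsection{Comparison with the original statement}

The correspondence above is the one constructed in \cite{BMS}. Indeed, let \(e_1,\dots,e_h\) be a trace-orthogonal basis of \(\FF_q\), and let \(\phi\) take inner products with the rows of a stabiliser matrix. Then the vectors \(\phi_i(0,e_j)\) and \(\phi_i(e_j,0)\) are the columns of the binary expansion of that matrix. For each \(i\), they span \(h\) mutually perpendicular lines of \(\pi_i\), which are the lines used there to define the polarity. We have stated the bijection on classes, as the family depends on the choice of rows. Our wording differs in three further respects.

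\begin{remark}[Parity]
As printed, \cite[Definition~47]{BMS} counts the \(i\) for which \(\Sigma^{(i)}\) \emph{is} totally isotropic. This agrees with our condition when \(n\) is even. When \(n\) is odd, the proof above shows that this count is odd for every code. Our condition is the one that follows from \cite[Theorem~46]{BMS} and is used in \cite[Section~5]{BMS}.
\end{remark}

\begin{remark}[Weight one]
The condition in Theorem~\ref{thm:main}(i) is not stated in \cite[Theorem~48]{BMS}, but is used in its proof through \cite[Lemma~36]{BMS}. It does not follow from \(d\geq2\). Appending a position in the state \(\ket{0}\) to a code with \(k>0\) preserves \(d\), but the new space \(\phi_{n+1}(V)\) has vector dimension \(h\) instead of \(2h\).

Such codes can be included by taking the members of a family to be linear maps \(\phi_i:V\to\FF_2^r\), up to \(\Sp(V)\), instead of their images. One then sets \(\Sigma^{(i)}=\phi_i^{-1}(\Sigma)^\perp\leqslant V\) and takes the nonzero vectors of \(\ker\phi\) as dependencies. Equation~\eqref{eq:key} reads \(\Sigma^{(i)}=D_i\), and the same proof, with admissibility omitted, applies to every stabiliser code.
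\end{remark}

\begin{remark}[Distance]
For \(k>0\), \cite[Definition~47]{BMS} discards a dependency whenever some hyperplane contains its points and all the remaining spaces. By \eqref{eq:key}, this discards \(v\in C^\perp\) whenever some nonzero \(c\in C\), supported within the support of \(v\), has \(\langle c_i,v_i\rangle=0\) for all \(i\). This includes every nonzero \(v\in C\). For \(h=1\) it gives the same minimum as our definition: here \(c_i\in\{0,v_i\}\), so a discarded \(v\notin C\) yields a lighter vector \(v+c\in C^\perp\setminus C\).

For larger \(h\) it can discard too much. Take \(h=2\) and \(n=4\), and split \(V\) into two perpendicular copies of the qubit space \(\FF_2^2\). Let \(C=C'\oplus C''\), where \(C'\) is spanned by \(XXXX,ZZZZ\) and \(C''\) by \(XXXX,ZZII,IZZI,IIZZ\). This gives a \([\![4,1,2]\!]_4\) code. If \(v\in C^\perp\) has support \(\{i,j\}\), its second component is \(0\) or \(Z_iZ_j\), so \(c=(0,Z_iZ_j)\) discards it. No dependency of weight two survives. This is why Definition~\ref{def:quantumset} asks the hyperplane to meet \(\pi_i\) in exactly \(p_i^\perp\).
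\end{remark}

\section{An application}\label{sec:application}

The uniqueness of the \([\![4,0,3]\!]_4\) code is part of Danielsen's classification \cite{Danielsen}, and \cite{BMS} recovers it by a computer search through configurations of solids. Working with the forms themselves also shortens this proof. We begin with a small case of the classical theory of pairs of alternating forms.

\begin{lemma}\label{lemma:pair}
Up to a change of basis, there is at most one pair \((f,g)\) of alternating forms on \(\FF_2^4\) such that \(f\), \(g\) and \(f+g\) are nondegenerate.
\end{lemma}
\begin{proof}
Define \(T\) by \(g(x,y)=f(Tx,y)\). Then \(T\) and \(T+I\) are invertible, and
\[f(Tx,y)=f(x,Ty),\qquad f(Tx,x)=0.\]
For \(x\neq0\), the vectors \(x\) and \(Tx\) span a two-dimensional space that equals its own perpendicular space with respect to \(f\). The vector \(T^2x\) is perpendicular to both, so it lies in their span. It is not \(0\), \(Tx\) or \(x\), because \(T^2\), \(T(T+I)\) and \((T+I)^2\) are invertible. Hence \(T^2=T+I\).

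Fix \(x\neq0\) and choose \(y\) with \(f(x,y)=0\) and \(f(Tx,y)=1\). Then \(f(x,Ty)=f(Tx,Ty)=1\). This determines the Gram matrix of \(x,Tx,y,Ty\), and that matrix is nonsingular. These vectors are therefore a basis in which \(f\) and \(T\), and hence \(g\), have prescribed matrices.
\end{proof}

\begin{theorem}[\cite{Danielsen}]
Up to equivalence, there is exactly one \([\![4,0,3]\!]_4\) stabiliser code.
\end{theorem}
\begin{proof}
Let \(\alpha\in\FF_4\setminus\FF_2\). The subspace
\[\{(x,\ y,\ \alpha x+\alpha^2y,\ \alpha^2x+\alpha y)\mid x,y\in V\}\]
has dimension \(8\). It is totally isotropic because \(\alpha^2+\alpha^4=1\) and the cross terms cancel. Any two coordinates determine \(x\) and \(y\), so its minimum weight is \(3\).

Now let \(C\leqslant V^4\) be any totally isotropic subspace of dimension \(8\) and minimum weight \(3\). Its projection onto any two coordinates is injective, hence bijective. So \(D=\{u\in V^3\mid(u,0)\in C\}\) projects bijectively onto each of its three coordinates. The forms \(f_i(u,u')=\langle u_i,u'_i\rangle\) on \(D\) are thus nondegenerate, and \(f_1+f_2+f_3=0\).

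Given a second such subspace \(C'\), Lemma~\ref{lemma:pair} provides an isomorphism \(\theta:D\to D'\) respecting all three forms. The maps \(u_i\mapsto(\theta u)_i\) belong to \(\Sp(V)\). Applying them to the first three coordinates of \(C\), we may assume that \(D=D'\).

Deleting the last coordinate maps \(C\) injectively into \(D^\perp\leqslant V^3\), and both spaces have dimension \(8\). Hence
\[C=\{(u,\lambda(u+D))\mid u\in D^\perp\}\]
for a linear bijection \(\lambda:D^\perp/D\to V\), which is an isometry because \(C\) is totally isotropic. Likewise, \(C'\) is given by an isometry \(\lambda'\). Applying \(\lambda'\lambda^{-1}\in\Sp(V)\) to the last coordinate carries \(C\) to \(C'\), and Lemma~\ref{lemma:equiv} completes the proof.
\end{proof}

\section{Conclusion}

A stabiliser code over a field of even order and its quantum set are two ways of recording one linear map: by its kernel, and by the images of the \(n\) coordinate spaces. Identity \eqref{eq:key} translates between them. Two questions remain.
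\begin{enumerate}[(i)]
\item Can \([\![7,1,4]\!]_4\) and \([\![8,0,5]\!]_4\) stabiliser codes be excluded without a computer?
\item In odd characteristic, a polarity determines its form only up to a scalar, and \(\langle c,c'\rangle\) is no longer a parity. Which incidence condition should then replace the one in Definition~\ref{def:quantumset}?
\end{enumerate}

\end{document}
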